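# A short proof that separating modules match Weisfeiler–Leman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grochow and Urisman proved that separating modules with symmetric algebraic circuits of size $n^{\Theta(k)}$ distinguish the same graphs as $\Theta(k)$-dimensional Weisfeiler–Leman refinement. We give a short, self-contained proof, with their full range of $k$ and their bounds on depth and rounds. One direction is unique factorization. For the other, we prove the required theorem on subgroups of small index in $S_n$ by a maximal choice and one commutator, and then run one induction over the circuit. We also include short proofs of their theorems on degree and on multiplicities.

## 1. Introduction

### Definitions

Graphs have vertex set $[n]$, with $n\ge2$, and are identified with their $0/1$ adjacency matrices. Directed edges and loops are allowed. Let $\mathbb F$ be a field of characteristic zero. The group $S_n$ acts on $\mathbb F[x_{ij}:i,j\in[n]]$ by $\sigma x_{ij}=x_{\sigma(i)\sigma(j)}$.

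A *separating module* for $G,H$ is an $S_n$-stable space of polynomials that all vanish at $G$ but do not all vanish at $H$. One may equally work modulo the relations $x_{ij}^2=x_{ij}$. A *separating invariant* is an $S_n$-invariant polynomial that vanishes at $G$ but not at $H$. It spans a separating module.

A *circuit* is a directed acyclic graph whose sources are labelled by variables or arbitrary constants, and whose other gates are labelled $+$ or $\times$. Fan-in is unbounded, and *size* is the number of gates. A circuit *computes* a module if its outputs span it. It is *symmetric* if the action of each $\sigma\in S_n$ on the variables extends to an automorphism of the circuit. It is *rigid* if these extensions are unique.

For $k\ge 2$, the algorithm *$k$-WL* colours the tuples $v\in[n]^k$. The colour $\chi_0(G,v)$ records the entries $G_{v_iv_j}$ and the *equality pattern* $\{(i,j):v_i=v_j\}$. Write $v[i\leftarrow w]$ for $v$ with its $i$th entry replaced by $w$. Then

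$$
\chi_{t+1}(G,v)=\Big(\chi_t(G,v),\ \big\{\!\!\big\{\big(\chi_t(G,v[1\leftarrow w]),\dots,\chi_t(G,v[k\leftarrow w])\big):w\in[n]\big\}\!\!\big\}\Big).
$$

We say that $t$ rounds *distinguish* $G$ and $H$ if their multisets of colours $\chi_t$ differ. Colour refinement, the case $k=1$, is subsumed by $k=2$ with at most one extra round.

### The theorem

**Theorem 1** (Grochow–Urisman [GU, Theorem 1.3 and Corollary 5.12]).

**(a)** *If $r$ rounds of $k$-WL distinguish $G$ and $H$, then they have a separating invariant computed by a rigid symmetric circuit of size $n^{O(k)}$ and depth $O(r+1)$.*

**(b)** *Let $c\ge1$, $0<\varepsilon<1$ and $1\le k\le\varepsilon n^{1-\varepsilon}$. Suppose $G,H$ have a separating module computed by a symmetric circuit of size at most $n^{ck}$ and depth $\Delta$. Then $O(\Delta k/\varepsilon)$ rounds of $O(k/\varepsilon)$-WL distinguish them. The implied constants depend only on $c$.*

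Thus for fixed $\varepsilon$, circuit size $n^{\Theta(k)}$ is equivalent to $\Theta(k)$-WL, for modules and invariants alike. As in [GU], depth and rounds correspond up to a factor $O(k/\varepsilon)$, which is a constant when $k$ and $\varepsilon$ are fixed.

### Previous proofs

For invariants, part (b) goes back to Anderson and Dawar [AD] and Dawar and Wilsenach [DW1, DW2, DW3]. The proof in [GU] reduces modules to invariants and then rests on three results:

1. The Jordan–Liebeck theorem on subgroups of small index in $S_n$ [DM, Theorems 5.2A and 5.2B]. Its usual proof treats intransitive, imprimitive and primitive groups separately, and needs a bound on the order of primitive groups.
2. The support theorem for rigid circuits [DW1, Theorem 4.10]. It starts from result 1 and upgrades alternating groups to symmetric groups. The earlier support theorem of [AD] covers a smaller range of sizes.
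3. A translation of circuits with small supports into strategies for Hella's bijective pebble game [DW3], together with the equivalence of that game and WL [He, CFI].

For part (a), [GU] rebuild the threshold circuits of Grohe and Verbitsky [GV] around the fixed graph $G$. They then replace the threshold gates by interpolation gadgets.

Another line of work characterizes circuits symmetric under $S_n\times S_n$ by homomorphism polynomials [DPS, DwPS], most recently with control of depth [DDPS]. It gives finer information about the polynomials computed, but it also builds on the theory of supports.

### What is new

The contribution is the proof, which uses none of the results just listed.

- **Part (a)** is three formulas. They define a single polynomial that works for all pairs of graphs.
- **The group theory** is proved from scratch, with no case analysis (Lemma 3). The statement is a special case of the Jordan–Liebeck theorem. To my knowledge the proof is new.
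- **Part (b)** applies Lemma 3 to multisets of polynomials and uses only even permutations. It needs no rigidity, minimal supports, upgrade to symmetric groups, games, or reduction from modules to invariants.

Several ideas are borrowed. Combining a maximal choice with a commutator comes from Bochert's bound for primitive groups [Bo]. Matching the children of a gate orbit by orbit comes from [AD, DW2, DW3], and [DW3] also works with alternating groups. Encoding a multiset as a product of linear forms is standard; see [MR] for trees, and [MBSL, Sk] for related algebraic encodings of WL colours.

Apart from elementary counting with cosets and orbits, the proof of Theorem 1 assumes only these facts:

- Polynomials over $\mathbb Q$ factor uniquely.
- $(n/K)^K\le\binom nK\le(en/K)^K$.
- The alternating group $A_n$ is $(n-2)$-transitive.
- For distinct $a,b\in Z$, the 3-cycles $(a\,b\,x)$ with $x\in Z\setminus\{a,b\}$ generate $\operatorname{Alt}(Z)$.

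Here $\operatorname{Alt}(Z)$ is the group of even permutations that fix every point outside $Z$.

## 2. From Weisfeiler–Leman to circuits

**Proposition 2.** *For $k\ge2$ and $r\ge0$, there is an invariant $\Phi$ such that $\Phi(G)\ne\Phi(H)$ if and only if $r$ rounds of $k$-WL distinguish $G$ and $H$. It has a rigid symmetric circuit of size $O((r+1)k^2n^{k+1})$ and depth $3r+4$.*

*Proof.* Let the numbers $b_{ij}$, for $i,j\in[k]$, be $1,2,4,\dots,2^{k^2-1}$. Assign distinct positive multiples of $2^{k^2}$ to the equality patterns, and let $e(v)$ be the number assigned to the pattern of $v$. Define

$$
\begin{aligned}
\varphi_0(v)&=e(v)+\sum_{i,j\in[k]}b_{ij}\,x_{v_iv_j},\\
\varphi_{t+1}(v)&=\varphi_t(v)\prod_{w\in[n]}\Big(z_t+\sum_{i\in[k]}y_{t,i}\,\varphi_t(v[i\leftarrow w])\Big)\qquad(0\le t<r),\\
\Phi&=\prod_{v\in[n]^k}\big(z_r+\varphi_r(v)\big).
\end{aligned}
$$

We choose the constants $z_t,y_{t,i}$ inductively. The requirement is that each $\varphi_t(v)$ takes positive integer values on graphs, and that for all $G,H,v,v'$,

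$$
\varphi_t(v)(G)=\varphi_t(v')(H)\iff\chi_t(G,v)=\chi_t(H,v').
$$

For $t=0$ this is binary notation.

For the step, first regard $z_t,y_{t,1},\dots,y_{t,k}$ as indeterminates. Then $\varphi_{t+1}(v)(G)$ is a nonzero constant times a product of linear forms that are monic in $z_t$. By unique factorization, this polynomial carries exactly the same information as the constant together with the multiset of linear forms. By induction, that information is $\chi_{t+1}(G,v)$.

There are finitely many pairs $(G,v)$, so finitely many polynomials arise. The product of their nonzero differences is a nonzero polynomial. Hence it is nonzero at some point whose coordinates are distinct positive integers. Use that point as the constants.

The same argument gives $z_r$ such that $\Phi(G)$ encodes exactly the multiset of colours $\chi_r(G,v)$.

Now read the formulas as a circuit. Take one source for each variable and each constant. Take one gate for each of the following:

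- each product $b_{ij}x_{ww'}$ and each product $y_{t,i}\varphi_t(v)$;
- each $\varphi_t(v)$;
- each bracketed sum;
- $\Phi$.

The size and depth are as stated. A permutation $\sigma$ acts as an automorphism by renaming the vertices in the index of each gate.

For rigidity, observe that each non-source gate is determined by its set of children. For $\varphi_0(v)$, the children $b_{ii}x_{v_iv_i}$ reveal $v$. For the bracket indexed by $(t,v,w)$, the children with $i=1,2$ reveal $t$, $v$ and $w$. The other cases are immediate. So an automorphism that fixes the sources fixes every gate, by induction on depth. ∎

**Proof of Theorem 1(a).** Each round refines the partition by colour of the $2n^k$ tuples of $G$ and $H$. Once a round leaves the partition unchanged, so do all later rounds. We may therefore assume $r\le2n^k$. Take the invariant $\Phi-\Phi(G)$. ∎

## 3. Subgroups of small index

**Lemma 3.** *Let $1\le K\le n/27$ be an integer. If $\Gamma\le S_n$ has index $s\le\binom nK$, then $\Gamma$ contains $\operatorname{Alt}(Z)$ for some $Z$ with $|Z|\ge n-K$.*

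*Proof.* Since $(en/x)^x$ is increasing for $0<x\le n$, we have $s\le(27e)^{n/27}<3^{4n/27}$.

Choose a maximal family of disjoint 3-cycles, possibly empty, such that the abelian group $P$ they generate meets $\Gamma$ trivially. Let $m$ be the size of the family. The elements of $P$ lie in distinct cosets of $\Gamma$, so $3^m\le s$. Hence the set $Y$ of points fixed by $P$ has size $n-3m>5n/9\ge15$.

Let $\tau$ be a 3-cycle on $Y$. By maximality, $\Gamma$ contains a nontrivial element of $\langle\tau\rangle\times P$. This element is not in $P$. After inverting it if necessary, it has the form $\tau\rho$ with $\rho\in P$. Since $P$ is abelian and commutes with all permutations of $Y$, any two such elements give

$$
[\tau,\tau']=[\tau\rho,\tau'\rho']\in\Gamma .
$$

Every 3-cycle on $Y$ is a commutator of two 3-cycles on $Y$, by relabelling the identity $[(1\,2\,3),(3\,4\,5)]=(1\,4\,3)$. Therefore $\operatorname{Alt}(Y)\le\Gamma$.

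Now let $Z$ be a largest set with $\operatorname{Alt}(Z)\le\Gamma$, so $|Z|>5n/9$. For $\gamma\in\Gamma$, conjugation gives $\operatorname{Alt}(\gamma Z)\le\Gamma$. The sets $Z$ and $\gamma Z$ share more than $n/9\ge 3$ points. Fix two of them, $a$ and $b$. All 3-cycles $(a\,b\,x)$ on $Z\cup\gamma Z$ lie in $\Gamma$, and they generate $\operatorname{Alt}(Z\cup\gamma Z)$. By the choice of $Z$, we get $\gamma Z=Z$.

So $\Gamma$ lies in the setwise stabilizer of $Z$, and $\binom n{n-|Z|}\le s\le\binom nK$. Since $n-|Z|<n/2$, this forces $n-|Z|\le K$. ∎

## 4. From circuits to Weisfeiler–Leman

**Proposition 4.** *Let $2\le K\le n/27$ be an integer. Suppose $G,H$ have a separating module computed by a symmetric circuit of size at most $\binom nK$ and depth $\Delta$. Then $K\Delta$ rounds of $2K$-WL distinguish $G$ and $H$.*

*Proof.* Colours refer to $2K$-WL. For $a,b\in[n]^K$, write $a\sim_t b$ if

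$$\chi_t(G,(a,a'))=\chi_t(H,(b,b'))\quad\text{for some }a',b'\in[n]^K.$$

This implies that $a$ and $b$ have the same equality pattern and that $G_{a_ia_j}=H_{b_ib_j}$ for all $i,j$. We need one further property.

> $(\ast)$ If $a\sim_{t+K}b$, there is a permutation $\theta$ of $[n]^K$ such that, for every $u$, we have $u\sim_t\theta(u)$, and the tuples $(a,u)$ and $(b,\theta(u))$ have the same equality pattern.

By the definition of WL, if $\chi_{j+1}(G,v)=\chi_{j+1}(H,v')$, then some permutation $w\mapsto w'$ of $[n]$ satisfies

$$\chi_j(G,v[i\leftarrow w])=\chi_j(H,v'[i\leftarrow w'])\quad\text{for all }i,w.$$

Apply this at positions $K+1,\dots,2K$ in turn, letting each permutation depend on the entries already substituted. The result is a permutation $\theta$ with $\chi_t(G,(a,u))=\chi_t(H,(b,\theta(u)))$ for all $u$. The definition of WL treats all positions alike, so this equality survives swapping the two halves of both tuples. This proves $(\ast)$.

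**A tuple for each gate.** Let $f_g$ be the polynomial computed at gate $g$. If $g$ is not a source, let $M_g$ be the multiset of polynomials computed at its children.

If an automorphism $\pi$ extends $\sigma$, then $\sigma f_g=f_{\pi g}$ by induction on depth, and so $\sigma M_g=M_{\pi g}$. The $S_n$-orbit of $M_g$ therefore has at most $\binom nK$ elements. Apply Lemma 3 to the stabilizer of $M_g$. It gives a tuple $p_g$ of $K$ distinct points such that every even permutation fixing $p_g$ preserves $M_g$.

If $g$ is a source, let $p_g$ be any tuple of $K$ distinct points, chosen to include $i$ and $j$ when the label is $x_{ij}$.

**Claim.** *Suppose $g$ has depth at most $d$, and $\alpha,\beta\in A_n$ satisfy $\alpha p_g\sim_{Kd}\beta p_g$. Then $(\alpha f_g)(G)=(\beta f_g)(H)$.*

We use induction on $d$. For a source, the claim follows from the choice of $p_g$. For any other gate, put $p=p_g$ and $\Lambda=\{\sigma\in A_n:\sigma p=p\}$.

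The multiset $M_g$ is a union of $\Lambda$-orbits, possibly repeated, and $f_g$ is its sum or its product. So it suffices to prove the following for each child $h$, where $O=\Lambda f_h$:

$$
\{\!\!\{(\alpha f)(G):f\in O\}\!\!\}=\{\!\!\{(\beta f)(H):f\in O\}\!\!\}.\tag{1}
$$

Put $q=p_h$. Since $A_n$ is $2K$-transitive, $\alpha\Lambda q$ is exactly the set of tuples $u$ for which $(\alpha p,u)$ has the equality pattern of $(p,q)$. The same holds with $\beta$ in place of $\alpha$. So the permutation $\theta$ that $(\ast)$ provides for $\alpha p\sim_{Kd}\beta p$ maps $\alpha\Lambda q$ bijectively onto $\beta\Lambda q$.

The maps $\sigma\mapsto\alpha\sigma q$ and $\sigma\mapsto\beta\sigma q$ send $\Lambda$ onto these two sets, and all their fibres have the same size. Hence $\theta$ lifts to a permutation $\sigma\mapsto\sigma'$ of $\Lambda$ with

$$\alpha\sigma q\ \sim_{K(d-1)}\ \theta(\alpha\sigma q)=\beta\sigma'q .$$

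By induction, $(\alpha\sigma f_h)(G)=(\beta\sigma'f_h)(H)$. As $\sigma$ runs over $\Lambda$, both $\sigma f_h$ and $\sigma'f_h$ run through $O$ exactly $|\Lambda|/|O|$ times. This proves (1) and the claim.

**Conclusion.** Choose an output $g$ with $f_g(H)\ne0$. Suppose $K\Delta$ rounds do not distinguish the graphs. Then the colour $\chi_{K\Delta}(H,(p_g,p_g))$ also occurs in $G$, so $a\sim_{K\Delta}p_g$ for some $a$. The entries of $a$ are distinct, so $a=\alpha p_g$ for some $\alpha\in A_n$. The claim with $\beta=1$ gives

$$(\alpha f_g)(G)=f_g(H)\ne0.$$

But $\alpha f_g$ lies in the module, which vanishes at $G$. This is a contradiction. ∎

**Proof of Theorem 1(b).** Put $\ell=k/\varepsilon\ge1$. The hypothesis on $k$ says that $n^\varepsilon\le n/\ell$. So the circuit has size at most $n^{ck}\le(n/\ell)^{c\ell}$.

If $n<81c^2\ell$, then $n=O(k/\varepsilon)$. The graphs are not isomorphic, so the initial colouring of $n$-WL already distinguishes them.

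Otherwise put $K=\lceil2c\ell\rceil$, so that $2\le K\le3c\ell$. Then $n/K\ge27$ and $n/K\ge\sqrt{n/\ell}$. Hence

$$\binom nK\ge(n/K)^K\ge(n/\ell)^{c\ell},$$

and Proposition 4 applies with $K=O(k/\varepsilon)$. ∎

This completes the proof of Theorem 1.

## 5. Degree and multiplicities

For completeness we prove the other two characterizations in [GU]. This section is independent of the previous ones. The first proof is that of [GU] with the algorithmic representation theory removed. The second is Gassmann's classical count of fixed points [Ga].

We work in $R=\mathbb F[x_{ij}]/(x_{ij}^2-x_{ij})$, the space of all functions on $0/1$ matrices.

The *support-degree* of a polynomial is the largest number of vertices that occur in one of its monomials. Fix non-isomorphic $G,H$, and define:

- $w$, the least $j$ for which their multisets of isomorphism types of induced $j$-vertex subgraphs differ;
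- $d_{\rm inv}$ and $d_{\rm mod}$, the least degrees of a separating invariant and of a separating module;
- $s_{\rm inv}$ and $s_{\rm mod}$, the corresponding least support-degrees.

**Theorem 5** ([GU, Theorem 3.10]).

$$w\le s_{\rm inv}\le2s_{\rm mod}\le2w\qquad\text{and}\qquad w\le2d_{\rm inv}\le4d_{\rm mod}\le4w^2.$$

*Proof.* An invariant is a linear combination of orbit sums of monomials. The orbit sum of a monomial on $j$ vertices counts copies of a $j$-vertex graph, so it agrees on $G$ and $H$ when $j<w$. A separating invariant therefore has a monomial on at least $w$ vertices, and that monomial has degree at least $w/2$. This gives the first inequalities.

Next, take $f$ in a separating module with $f(H)\ne0$. Choose a $\mathbb Q$-linear map $\lambda:\mathbb F\to\mathbb Q$ with $\lambda(f(H))\ne0$, and apply it to the coefficients of $f$ to obtain $f'$. For every graph $A$ we have $(\sigma f')(A)=\lambda((\sigma f)(A))\in\mathbb Q$. Hence the invariant $\sum_{\sigma\in S_n}(\sigma f')^2$ is zero at $G$ and positive at $H$. Its degree and support-degree are at most twice those of $f$. This gives the middle inequalities.

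Finally, let $J$ be a graph on $[w]$ with different numbers of induced copies in $G$ and $H$. Put

$$I=\sum_{\iota:[w]\hookrightarrow[n]}\ \prod_{J_{ij}=1}x_{\iota(i)\iota(j)}\prod_{J_{ij}=0}\big(1-x_{\iota(i)\iota(j)}\big).$$

Then $I-I(G)$ is a separating invariant of support-degree at most $w$ and degree at most $w^2$. ∎

Let $I_G\subseteq R$ be the module of functions that vanish on the orbit of $G$. A *multiplicity obstruction* is an irreducible representation of $S_n$ that has different multiplicities in $I_G$ and $I_H$.

**Theorem 6** ([GU, Theorem 1.5]). *A multiplicity obstruction exists if and only if $\operatorname{Aut}G$ and $\operatorname{Aut}H$ have different numbers of elements of some cycle type.*

*Proof.* In characteristic zero, multiplicities and characters determine each other. So an obstruction exists if and only if $R/I_G$ and $R/I_H$ have different characters.

The quotient $R/I_G$ is the permutation module on $S_n/\operatorname{Aut}G$. Its character at an element $\sigma$ of a conjugacy class $C$ is the number of fixed cosets:

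$$\frac{|\{\tau\in S_n:\tau^{-1}\sigma\tau\in\operatorname{Aut}G\}|}{|\operatorname{Aut}G|}=\frac{n!}{|C|}\cdot\frac{|C\cap\operatorname{Aut}G|}{|\operatorname{Aut}G|}.$$

The value at $\sigma=1$ determines $|\operatorname{Aut}G|$, so the character determines every $|C\cap\operatorname{Aut}G|$. Conversely, these numbers sum to $|\operatorname{Aut}G|$, so they determine the character. ∎

## References

[AD] M. Anderson and A. Dawar. On symmetric circuits and fixed-point logics. *Theory Comput. Syst.* 60 (2017).

[Bo] A. Bochert. Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann. *Math. Ann.* 33 (1889).

[CFI] J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992).

[DDPS] A. Dawar, P. Dwivedi, B. Pago and T. Seppelt. Depth hierarchies for symmetric algebraic circuits. arXiv:2611.23541.

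[DM] J. D. Dixon and B. Mortimer. *Permutation Groups.* Springer, 1996.

[DPS] A. Dawar, B. Pago and T. Seppelt. Symmetric algebraic circuits and homomorphism polynomials. ITCS 2026. arXiv:2502.06740.

[DW1] A. Dawar and G. Wilsenach. Symmetric circuits for rank logic. *ACM Trans. Comput. Log.* (2022). arXiv:1804.02939.

[DW2] A. Dawar and G. Wilsenach. Symmetric arithmetic circuits. ICALP 2020; *Theory Comput.* (2025). arXiv:2002.06451.

[DW3] A. Dawar and G. Wilsenach. Lower bounds for symmetric circuits for the determinant. ITCS 2022. arXiv:2107.10986.

[DwPS] P. Dwivedi, B. Pago and T. Seppelt. Lower bounds in algebraic complexity via symmetry and homomorphism polynomials. STOC 2026. arXiv:2601.09343.

[Ga] F. Gassmann. Bemerkungen zur vorstehenden Arbeit von Hurwitz. *Math. Z.* 25 (1926).

[GU] J. A. Grochow and J. Urisman. Geometric complexity theory and graph isomorphism. arXiv:2606.26244. Numbering follows the September 2026 version.

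[GV] M. Grohe and O. Verbitsky. Testing graph isomorphism in parallel by playing a game. ICALP 2006.

[He] L. Hella. Logical hierarchies in PTIME. *Inform. and Comput.* 129 (1996).

[MBSL] H. Maron, H. Ben-Hamu, H. Serviansky and Y. Lipman. Provably powerful graph networks. NeurIPS 2019.

[MR] G. L. Miller and J. H. Reif. Parallel tree contraction, part 2: further applications. *SIAM J. Comput.* 20 (1991).

[Sk] S. V. Skresanov. The probabilistic Weisfeiler–Leman algorithm. arXiv:2112.13045.
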